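\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\Approx}{\mathcal{A}}
\newcommand{\nerve}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{The Optimal Size of Approximate \v{C}ech Filtrations\\ in Terms of Intrinsic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
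Kerber and Sharathkumar approximate the \v{C}ech filtration of $n$ points in $\R^d$ within a factor $1+\eps$ by complexes of size $n(d/\eps)^{O(d^2)}$. We determine the best possible size, up to a constant factor in the exponent, as a function of the accuracy, the ambient dimension, the intrinsic dimension and the homological degree.

If the points have intrinsic dimension $\lambda$ in the sense of Assouad, the optimal size for all degrees together, in unrestricted ambient dimension, is $n\cdot\exp(\Theta(\lambda\,\eps^{-\lambda/(\lambda+2)}))$. Sparse filtrations give a bound that is doubly exponential in $\lambda$. More generally, for degrees up to $k$ in $\R^d$, the optimum is $n(2\kappa/j)^{\Theta(\lambda j)}$, where $\kappa=\eps^{-\lambda/(\lambda+2)}$ and $j=\min\{k,d/\lambda,\kappa\}$. For fixed $k$ and $\lambda$ and large $d$, we also find the exact order, $\Theta(n\,\eps^{-\lambda k/2})$.

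The upper bounds relate persistent homology to the metric entropy of convex hulls. The lower bounds turn the words of an expander code into independent long-lived homology classes.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
The \v{C}ech filtration of a finite set $S\subset\R^d$ records the topology of the union of balls around $S$ as the radius grows. It has exponentially many simplices, so one looks for a small filtration with nearly the same persistence diagram. Kerber and Sharathkumar~\cite{ks} showed that complexes of size $n(d/\eps)^{O(d^2)}$ suffice for a $(1+\eps)$-approximation, where $n=|S|$. Choudhary, Kerber and Raghvendra~\cite{ckr-digit} reduced the size of the $k$-skeleton to $n\,2^{O(d\log d+dk)}\eps^{-O(d)}$.

Data often has many coordinates but few degrees of freedom. If its doubling dimension is $\lambda$, sparse filtrations have a $k$-skeleton of size $n(2/\eps)^{O(\lambda k)}$, whatever the value of $d$~\cite{sheehy,bs,cjs,ck}. However, a low-dimensional set in a high-dimensional space can have \v{C}ech homology in high degrees. Without a bound on $k$, these constructions may keep all subsets of the neighbors of a vertex, and their size bound becomes $n\exp((2/\eps)^{O(\lambda)})$. One may hope that $n(2/\eps)^{O(\lambda)}$ is enough, as it is in $\R^\lambda$. We show that the truth lies strictly between these two bounds.

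\paragraph{Contribution}
We call $S$ \emph{$\lambda$-homogeneous} if every $r$-separated subset of diameter at most $R$ has at most $(AR/r)^\lambda$ points, where $A$ is a fixed, sufficiently large constant. Every set of doubling dimension $\lambda$ has this property. For $1\le\lambda\le d$ and $1\le k\le\infty$, put
\begin{equation}\label{eq:param}
\kappa:=\eps^{-\lambda/(\lambda+2)},\qquad j:=\min\{k,\ d/\lambda,\ \kappa\},\qquad E:=\lambda j\log_2(2\kappa/j).
\end{equation}
Our main result is that the worst-case size of a smallest $(1+\eps)$-approximation, in the degrees up to $k$, of the \v{C}ech filtration of a $\lambda$-homogeneous set of $n$ points in $\R^d$ is
\[
n\cdot 2^{\Theta(E)}=n\,(2\kappa/j)^{\Theta(\lambda j)}.
\]
The upper bound (Theorem~\ref{thm:upper}) holds for all values of the parameters. It counts cells over all scales and does not depend on the spread of $S$. The lower bound (Theorem~\ref{thm:lower}) holds for $d\ge4$, $\eps$ below an absolute constant, and $n\ge\eps^{-O(\lambda)}$. The hidden constants depend on $A$ only.

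For $\lambda=d$, which is no restriction on $S$, the upper bound is $n(2/\eps)^{O(d)}$ in all degrees together. For $k=\infty$ and $d\ge\lambda\kappa$, the optimum is
\[
n\cdot\exp\big(\Theta(\lambda\,\eps^{-\lambda/(\lambda+2)})\big).
\]
The cost per point is thus $\exp(\Theta(\eps^{-1/3}))$ for one-dimensional data and $\exp(\Theta(\eps^{-1/2}))$ for two-dimensional data, and it is only singly exponential in $\lambda$.

Theorem~\ref{thm:upper} is a statement about size, and we claim no running time for it. It gives one filtered cell complex that works for all coefficient fields, and a simplicial filtration for each given field. As a second contribution, we analyze an explicit tower of simplicial complexes. For fixed $\lambda$, a skeleton of this tower is optimal up to a factor $\log(1/\eps)$ in the exponent, because there are no long bars in degrees above $O(\kappa)$ (Theorem~\ref{thm:vanish}). For fixed $k$ and $\lambda$ and large $d$, the tower leads to the exact order $\Theta(n\eps^{-\lambda k/2})$ of the optimum (Theorems~\ref{thm:tower} and~\ref{thm:join}).

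\paragraph{Related work}
Linear-size approximations start with Sheehy's work on Rips filtrations~\cite{sheehy}. Botnan and Spreemann~\cite{bs} observed that clusters of relative diameter $\sqrt\eps$ cause only an error of order $\eps$ in Euclidean space; both of our upper bounds use this quadratic gain. Approximation by grid cubes appears in~\cite{ckr-digit}. Random projections that preserve the \v{C}ech filtration are studied in~\cite{sheehy-jl,lotz}. Our projections need not preserve distances. They only have to keep distant points apart, and their analysis follows an idea of Indyk and Naor~\cite{in}. The exponent $\lambda/(\lambda+2)$ is known from the metric entropy of convex hulls in Hilbert space~\cite{bp,carl}; we prove the uniform version that we need. Bounds on the length of bars through widths, in the spirit of Theorem~\ref{thm:vanish}, appear in~\cite{bcm}.

As for lower bounds, $n^{\Omega(\log\log n)}$ simplices can be necessary when $\eps$ is polylogarithmically small in $n$~\cite{ckr-perm}, and McCabe~\cite{mccabe} treats general metric spaces. Edelsbrunner and Pach~\cite{ep} obtain large Betti numbers from orthogonal circles, and Theorem~\ref{thm:join} adapts their construction. Edelsbrunner, Kahle and Kanazawa~\cite{ekk} ask how the number of persistent classes depends on $\eps$. Our main lower bound combines expander codes~\cite{tanner,ss} with Kashin subspaces~\cite{kashin,gg}.

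\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cover} cuts convex hulls into few thin pieces, and Section~\ref{sec:upper} turns these pieces into a filtration. The explicit tower is the subject of Section~\ref{sec:tower}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\v{C}ech complexes}
We write $\ball(x,r)$ for a closed ball and put $U_\alpha:=\bigcup_{p\in S}\ball(p,\alpha)$. The nerve of these balls is $\cech_\alpha=\cech_\alpha(S)$. We view it as a subcomplex of the simplex $\Delta(S)$ of probability measures on $S$. A measure $\mu$ has mean $\bar\mu$ and variance $\Var\mu$, and
\begin{equation}\label{eq:var}
\int\|p-x\|^2\,d\mu(p)=\Var\mu+\|\bar\mu-x\|^2\qquad\text{for all }x\in\R^d.
\end{equation}
The squared radius of the minimum enclosing ball of $\sigma\subseteq S$ is the largest variance of a measure on $\sigma$. Hence $\mu\mapsto\bar\mu$ sends each simplex of $\cech_\alpha$ into the union of the $\alpha$-balls around its vertices, which is star-shaped. So does the standard homotopy equivalence of the nerve theorem for convex sets~\cite{bkrr}. By the carrier lemma the two maps are homotopic, so the \emph{mean map} $\cech_\alpha\to U_\alpha$ is a homotopy equivalence.

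\begin{observation}\label{obs:shadow}
Let $X$ be contained in the image of $\cech_\alpha$ under the mean map. Then $\conv(X\cap\ball(x,\sqrt\eps\,\alpha))\subseteq U_{(1+\eps)\alpha}$ for every $x$.
\end{observation}
\begin{proof}
Let $y=\sum_i a_i\bar\mu_i$ be a convex combination with $\Var\mu_i\le\alpha^2$ and $\|\bar\mu_i-x\|^2\le\eps\alpha^2$. The measure $\sum_i a_i\mu_i$ has mean $y$. By~\eqref{eq:var}, its variance is at most $(1+\eps)\alpha^2$. So some point of its support is within $(1+\eps)\alpha$ of $y$.
\end{proof}

\paragraph{Approximations}
Throughout, $0<\eps<1$. A \emph{$(k,\eps)$-approximation} of $S$ is a filtration, or more generally a tower, of finite CW complexes whose persistence diagrams in the degrees $0,\dots,k$ are $(1+\eps)$-approximations of those of $(\cech_\alpha)$. This means that their bottleneck distance on the logarithmic scale is at most $\log(1+\eps)$. A multiplicative $(1+\eps)$-interleaving of the persistence modules is sufficient~\cite{ccggo}. The \emph{size} of a filtration is its number of cells.

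\begin{observation}\label{obs:realize}
If a $(k,\eps)$-approximation has $b_p$ bars in degree $p$ over some field, then over that field there is a simplicial filtration of size at most $\sum_{p\le k}2^{p+2}b_p$ that is a $(k,\eps)$-approximation.
\end{observation}
\begin{proof}
Represent the infinite bar of degree $0$ by a base vertex. For every other bar, of degree $p$, take a new $(p+1)$-simplex that shares only the base vertex with the others. Insert its boundary at the birth of the bar and its interior at the death.
\end{proof}

For this reason we bound the \emph{weight} $\wt(Y):=\sum_e2^{\dim e}$ of a complex $Y$, where $e$ runs over its cells.

\paragraph{Homogeneous sets and nets}
A set is \emph{$r$-separated} if its pairwise distances are at least $r$.

\begin{definition}
A set is \emph{$\lambda$-homogeneous} with constant $A$ if, for all $0<r\le R$, each of its $r$-separated subsets of diameter at most $R$ has at most $(AR/r)^\lambda$ points.
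\end{definition}

Sets of doubling dimension $\lambda$ and subsets of $\R^\lambda$ are $\lambda$-homogeneous with $A=4$. Up to the end of Section~\ref{sec:tower}, $S\subset\R^d$ is a $\lambda$-homogeneous set of $n$ points with $1\le\lambda\le d$, and hidden constants depend only on $A\ge4$.

For $T\subseteq S$, choose nested \emph{nets} $N_l\subseteq N_{l+1}$, $l\in\Z$, where $N_l$ is a maximal $2^{-l}$-separated subset of $T$. The \emph{parent} of $c\in N_l$ is a nearest point of $N_{l-1}$. The \emph{cluster} $T_{l,c}$ is the set of all descendants of $c\in N_l$. The clusters of level $l$ partition $T$, and $c\in T_{l,c}\subseteq\ball(c,2^{1-l})$.

\paragraph{Gaussian width}
The \emph{width} of a bounded set $Z$ is $w(Z):=\Ex\sup_{z\in Z}\langle g,z\rangle$, where $g$ is a standard Gaussian vector. It is monotone and additive under Minkowski sums, and it is unchanged by translations and by taking convex hulls. A set of $M$ vectors of length at most $r$ has width at most $r\sqrt{2\ln M}$. We use two further facts~\cite[Ch.~3]{lt}. By \emph{Sudakov's inequality}, $Z$ can be partitioned into $2^{O(w(Z)^2/s^2)}$ sets of diameter at most $s$. By Chevet's inequality and Gaussian concentration, if $Z\subseteq\ball(0,1)$ and $G$ has $i$ independent standard Gaussian rows, then
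\begin{equation}\label{eq:chevet}
\Pr\Big[\sup_{z\in Z}\|Gz\|>w(Z)+\sqrt i+u\Big]\le e^{-u^2/2}\qquad(u\ge0).
\end{equation}

\section{Covering convex hulls}\label{sec:cover}

Let $\conv_m T$ be the union of the convex hulls of all subsets of $T$ with at most $m$ points. We classify measures by the approximate masses that they give to clusters.

\begin{lemma}\label{lem:classes}
Let $T\subseteq S$ have diameter less than $1$, let $m\ge1$ be real, and let $q=2^h$ with an integer $h\ge0$. Put $K:=\conv T$ if $q=1$, and $K:=\conv_{3m}T$ otherwise. Then $K$ is covered by $(2q)^{O(\lambda m)}$ sets of width $O(\sqrt\lambda\,m^{-1/\lambda}/q)$.
\end{lemma}
\begin{proof}
The net $N_0$ is a single point $c_0$. Let $L\ge0$ be the largest integer with $(A2^L)^\lambda\le m$, or $L=0$ if there is none. Since $\lambda\ge1$,
\[
2^{-L}\le2Am^{-1/\lambda},\qquad |N_{L-i}|\le m2^{-i}\quad(0\le i\le L),\qquad |N_{L+h}|\le m(Aq)^\lambda.
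\]
Every point of $K$ is the mean of a measure $\mu$ for which $J:=\{c\in N_{L+h}:\mu(T_{L+h,c})>0\}$ has at most $3m$ elements. The \emph{class} of $\mu$ consists of the following data:
\begin{itemize}
\item the masses of the clusters of level $L-i$, for $0\le i<L$, rounded down to multiples of $2^{-i}/(mq)$;
\item the set $J$, and the masses of its clusters, rounded down to multiples of $1/(mq)$.
\end{itemize}
There are at most $(e(1+M/b))^b$ vectors of $b$ non-negative integers with sum at most $M$, and this bound increases with $b$. So the number of classes is at most
\[
\prod_{i\ge0}\big(e(1+q4^i)\big)^{m2^{-i}}\cdot\big(e(Aq)^\lambda\big)^{3m}\cdot\big(e(1+q)\big)^{3m}=(2q)^{O(\lambda m)}.
\]

Write $c'$ for the parent of $c$ and $c''$ for its ancestor of level $L$. Then
\[
\bar\mu=c_0+\sum_{l=1}^L\sum_{c\in N_l}\mu(T_{l,c})(c-c')+\sum_{c\in J}\mu(T_{L+h,c})(c-c'')+\sum_{c\in J}\int_{T_{L+h,c}}(p-c)\,d\mu(p).
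\]
Let $\mu$ range over one class. Each term of the first two sums stays in a segment. The total length of these segments is at most
\[
\sum_{i\ge0}m2^{-i}\cdot\frac{2^{-i}}{mq}\cdot2^{1-L+i}+3m\cdot\frac{2^{1-L}}{mq}=O(2^{-L}/q).
\]
The term for $c$ in the last sum stays in $u_c\conv(T_{L+h,c}-c)$, where $u_c$ is the rounded mass plus $1/(mq)$. Note that $\sum_c u_c\le4$.

Finally, a point of $T_{l,c}-c$ is a sum of child--parent differences, one for each level $l+i$ with $i\ge1$. At level $l+i$ there are at most $(4A2^i)^\lambda$ possible differences, of length at most $2^{1-l-i}$. Hence $w(T_{l,c})=O(\sqrt\lambda\,2^{-l})$. Adding up, the means of one class form a set of width $O(\sqrt\lambda\,2^{-L}/q)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $T\subseteq S$ have diameter less than $1$, and let $s=\Theta(\sqrt\eps)$. With $E$ as in~\eqref{eq:param}, the set $\conv_{k+2}T$ is covered by $2^{O(E)}$ sets of diameter at most $s$ and width $O(s\sqrt E)$.
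\end{lemma}
\begin{proof}
Let $q$ be the least power of two with $q\ge(\kappa/j)^{3/2}$. Then $(2q)^{\lambda j}=2^{O(E)}$. Since $\sqrt\eps=\kappa^{-1/2-1/\lambda}$, we also have $j^{-1/2-1/\lambda}\le q\sqrt\eps$.

If $j=\kappa$, then $q=1$. If $j=k$, then $k+2\le3j$. In both cases Lemma~\ref{lem:classes} with $m=j$ gives $2^{O(E)}$ sets of width $O(\sqrt{\lambda j\eps})$. Sudakov's inequality splits each of them into $2^{O(\lambda j)}$ sets of diameter at most $s$, and $\lambda j\le E$.

If $j=d/\lambda$, use Lemma~\ref{lem:classes} with $m=j$ and $h=0$. With Sudakov's inequality, it covers $\conv T$ by $2^{O(d)}$ sets of diameter at most $j^{-1/2-1/\lambda}\le q\sqrt\eps$. Each is covered by $(2q)^{O(d)}$ balls of diameter $s$, whose width is at most $s\sqrt d$.
\end{proof}

\section{\v{C}ech approximations of optimal size}\label{sec:upper}

We show that the inclusion $\cech_\alpha\subseteq\cech_{(1+\eps)\alpha}$ factors, up to homotopy, through a small complex. Then we link these complexes across the scales.

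\paragraph{Random grids}
A Gaussian map with $O(E)$ coordinates is likely to send a piece from Lemma~\ref{lem:cover} into few grid cubes, and to keep it away from all distant pieces. For large $n$ this fails for some pieces. We therefore let the number of coordinates vary from place to place.

\begin{lemma}\label{lem:grid}
There is an absolute constant $B\ge1$ with the following property. Let $F\ge1$ be an integer, and let $X\subset\R^d$ be a union of $M$ compact \emph{pieces} of diameter at most $1$ and width at most $\sqrt F$, each with a marked point. Suppose that every ball of radius $R\ge2$ contains the marked points of at most $R^F$ pieces. Put $K_x:=\conv(X\cap\ball(x,B))$. Then there are a CW complex $Y$ with $\wt(Y)\le2^{O(F)}M$ and continuous maps
\[
\psi:X\to Y,\qquad\pi:Y\to\bigcup_{x\in X}K_x
\]
such that $\pi(\psi(x))\in K_x$ for all $x\in X$.
\end{lemma}
\begin{proof}
Take an infinite sequence of independent standard Gaussian vectors, and let $G_i$ have the first $i$ of them as rows. For a piece $Z$ with marked point $z$, put $r_i(Z):=\sup_{x\in Z}\|G_i(x-z)\|$. By~\eqref{eq:chevet},
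\begin{equation}\label{eq:radius}
\Pr[r_i(Z)>2\sqrt i+u]\le e^{-u^2/2}\qquad(i\ge F).
\end{equation}
We also use that a ball of radius $r\sqrt i$ in $\R^i$ has volume at most $(\sqrt{2\pi e}\,r)^i$.

\emph{Step 1: separating distant pieces.} Let $B:=R_0+2$ for a large constant $R_0$. Say that $G_i$ \emph{resolves} $Z$ if $x\in Z$, $y\in X$ and $\|G_i(x-y)\|_\infty\le2$ imply $\|x-y\|\le B$. In this case $G_{i+1}$ resolves $Z$ as well.

If $G_i$ does not resolve $Z$, there is a piece $Z'$ with marked point $z'$ such that $R:=\|z-z'\|>R_0$ and
\[
\|G_i(z-z')\|\le2\sqrt i+r_i(Z)+r_i(Z').
\]
Then either one of the two radii exceeds $(2+\sqrt R)\sqrt i$, or the standard Gaussian vector $G_i(z-z')/R$ has length at most $3\sqrt{i/R}$. For a fixed $Z'$ and $i\ge F$, this has probability at most $2e^{-Ri/2}+(5/\sqrt R)^i\le R^{-i/3}$. For $i\ge12F$, at most $(2R)^F\le R^{i/6}$ marked points have distance between $R$ and $2R$ from $z$. Summing over $R=2^lR_0$ gives
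\begin{equation}\label{eq:resolve}
\Pr[G_i\text{ does not resolve }Z]\le2R_0^{-i/6}\qquad(i\ge12F).
\end{equation}

\emph{Step 2: counting cubes.} Let $D_Z\ge1$ be the least $i$ such that $G_i$ resolves $Z$. Let $D_Z^+$ be the maximum of $D_{Z'}$ over the at most $3^F$ pieces marked within distance $3$ of $z$. Let $\Phi_i(Z)$ be the number of closed unit cubes of the integer grid in $\R^i$ that meet $G_iZ$. It is non-decreasing in $i$, and comparing volumes gives $\Phi_i(Z)\le(5+5r_i(Z)/\sqrt i)^i$. If $r_i(Z)\le2\sqrt i+u$, this is at most $15^ie^{u\sqrt i/3}$. So~\eqref{eq:radius} yields $(\Ex\,\Phi_i(Z)^2)^{1/2}\le C^{\max\{i,F\}}$, with $C$ independent of $R_0$. By the Cauchy--Schwarz inequality and~\eqref{eq:resolve},
\[
\Ex\sum_{i\le D_Z^+}4^{i+1}\Phi_i(Z)\le2^{O(F)}+\sum_{i>12F}4^{i+1}C^i\big(2\cdot3^FR_0^{-(i-1)/6}\big)^{1/2}=2^{O(F)}
\]
if $R_0$ is large enough. Fix an outcome with $\sum_Z\sum_{i\le D_Z^+}4^{i+1}\Phi_i(Z)\le2^{O(F)}M$.

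\emph{Step 3: the complex.} Take the slabs $\R^i\times[i-1,i]$ for $i\ge1$. Glue the bottom of each slab to the top of the previous one by the projection that forgets the last coordinate. The integer grids make the result a CW complex. The function
\[
h(x):=\max_Z D_Z\cdot\max\{0,1-\dist(x,Z)\}
\]
is continuous and satisfies $D_Z\le h\le D_Z^+$ on $Z$. Define $\psi(x):=(G_ix,h(x))$ whenever $h(x)\in[i-1,i]$. The gluing makes $\psi$ well defined and continuous. Let $e_x$ be the closure of the open cell that contains $\psi(x)$, and let $Y:=\bigcup_{x\in X}e_x$. An $(i+1)$-cube with all its faces has weight $4^{i+1}$, so $\wt(Y)\le2^{O(F)}M$.

If $x\in Z$, every vertex of $e_x$ has the form $(u,i)$ with $u\in\Z^i$, $i\ge D_Z$ and $\|G_ix-u\|_\infty\le1$. For each vertex $v$ of $Y$, choose $x_v\in X$ with $v\in e_{x_v}$. If $v=(u,i)$ is a vertex of $e_x$, then $\|G_i(x-x_v)\|_\infty\le2$, and hence $\|x-x_v\|\le B$. Put $\pi(v):=x_v$, and extend $\pi$ over the skeleta so that every closed cell maps into the convex hull of the images of its vertices. Then $\pi(e_x)\subseteq K_x$ for all $x$.
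\end{proof}

\paragraph{A single scale}
Write $\cech'_\alpha$ for the $(k+1)$-skeleton of $\cech_\alpha$. The two complexes have the same homology in degrees up to $k$.

\begin{lemma}\label{lem:scale}
Let $N\subseteq P\subseteq S$, where $N$ is $(\alpha/8)$-separated and every point of $P$ is within $\alpha/4$ of $N$. There are a CW complex $Y$ with $\wt(Y)\le2^{O(E)}|N|$ and cellular maps $\cech'_\alpha(P)\to Y\to\cech'_{(1+\eps)\alpha}(P)$ whose composition agrees with the inclusion on homology in degrees up to $k$, for all coefficients.
\end{lemma}
\begin{proof}
Rescale so that $\alpha=1/8$, and put $s:=\sqrt\eps\,\alpha/B$. Every simplex of $\cech_\alpha(P)$ lies in one of the sets $P_a:=P\cap\ball(a,3/8)$ with $a\in N$. So the image $X$ of $\cech'_\alpha(P)$ under the mean map is the union of the compact sets $X_a:=X\cap\conv_{k+2}P_a$. By Lemma~\ref{lem:cover}, each $X_a$ is a union of $2^{O(E)}$ compact pieces of diameter at most $s$ and width $O(s\sqrt E)$. For $R\ge2$, a ball of radius $Rs$ meets $R^{O(\lambda)}$ of the sets $X_a$. Hence Lemma~\ref{lem:grid} applies, with $s$ as the unit of length and $F=O(E)$.

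By Observation~\ref{obs:shadow}, all sets $K_x$ lie in the union $U$ of the $(1+\eps)\alpha$-balls around $P$. So $\pi$ maps into $U$, and $\pi\circ\psi$ is homotopic to the inclusion $X\subseteq U$ along straight lines. Precede $\psi$ by the mean map, and follow $\pi$ by a homotopy inverse of the mean map $\cech_{(1+\eps)\alpha}(P)\to U$. The resulting composition is homotopic to the inclusion of $\cech'_\alpha(P)$ into $\cech_{(1+\eps)\alpha}(P)$. Finally, make both maps cellular by a homotopy and replace $Y$ by its $(k+1)$-skeleton.
\end{proof}

\paragraph{Linking the scales}
It remains to avoid paying for scales at which nothing happens.

\begin{theorem}\label{thm:upper}
Let $S\subset\R^d$ be a $\lambda$-homogeneous set of $n$ points, $1\le\lambda\le d$, and let $1\le k\le\infty$. With $\kappa$ and $j$ as in~\eqref{eq:param}, there is a filtered CW complex of size
\[
n\,(2\kappa/j)^{O(\lambda j)}\ \le\ n\cdot\exp\big(O(\lambda\,\eps^{-\lambda/(\lambda+2)})\big)
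\]
that is a $(k,\eps)$-approximation of $S$ over every field. For each field, there is also a simplicial filtration of this size that is a $(k,\eps)$-approximation.
\end{theorem}
\begin{proof}
Let $\alpha_i:=(1+\eps)^i$, starting at a scale where the \v{C}ech complex has no edges and ending above the diameter of $S$. Call the vertex set $P$ of a component of $\cech_{\alpha_i}$ \emph{small} if its diameter is less than $\alpha_i$, and \emph{large} otherwise. A small component is a full simplex, so the conclusion of Lemma~\ref{lem:scale} holds for it with a one-point complex. To a large component we apply Lemma~\ref{lem:scale} with $N=N_l\cap P$, where $(N_l)$ are nested nets of $S$ and $\alpha_i/8<2^{-l}\le\alpha_i/4$. Disjoint unions give a sequence of cellular maps
\[
\cdots\to\cech'_{\alpha_i}\to Y_i\to\cech'_{\alpha_{i+1}}\to Y_{i+1}\to\cdots.
\]
For $\alpha\in[\alpha_i,\alpha_{i+1})$, let $\Approx_\alpha$ be the mapping telescope of $\cdots\to Y_{i-1}\to Y_i$. Keep $\Approx_\alpha$ constant below the first and above the last scale. This is a filtration, and $\Approx_\alpha$ deformation retracts to $Y_i$. Since $\alpha\le\alpha_{i+1}\le(1+\eps)\alpha$, the displayed sequence gives a $(1+\eps)$-interleaving with the \v{C}ech module in every degree up to $k$.

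If a set $P$ is a small component at two consecutive scales, contract the corresponding edge of the telescope. These edges form disjoint paths, so the persistence module does not change. The components over all scales form a laminar family of fewer than $2n$ sets. Hence the small components now contribute weight $O(n)$.

The large components contribute weight $2^{O(E)}$ for each pair $(i,a)$ such that $a\in N_l$ lies in a large component of $\cech_{\alpha_i}$. This component contains a point at distance at least $\alpha_i/2$ from $a$. As edges have length at most $2\alpha_i$, it contains one at distance between $\alpha_i/2$ and $5\alpha_i/2$. So there is a point $a'\ne a$ of $N_l$ with $\|a-a'\|\le3\alpha_i<2^{5-l}$. One of $a,a'$ is not in $N_{l-5}$, and we charge $(i,a)$ to it. A point lies in $N_l\setminus N_{l-5}$ for at most five levels $l$. Each level serves $O(1/\eps)$ indices $i$, and for each index a point is charged $2^{O(\lambda)}$ times.

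The total weight is therefore $n\,2^{O(E)}/\eps$. This is $n\,2^{O(E)}$, because $1/\eps\le\kappa^3$ and $\kappa\le(2\kappa/j)^j$. Moreover, $E\le2\lambda\kappa$. A filtration has at most as many bars of degree $p$ as it has $p$-cells, so the last claim follows from Observation~\ref{obs:realize}.
\end{proof}

\section{An explicit tower}\label{sec:tower}

Fix nested nets of $S$. For $\alpha>0$, let $l=l(\alpha)$ be the least integer with $2^{1-l}\le\sqrt\eps\,\alpha$. Let $\nerve_\alpha$ be the nerve of the convex sets
\[
\conv(S_{l,c})+\ball(0,\alpha),\qquad c\in N_l.
\]
Sending each vertex to its ancestor turns $(\nerve_\alpha)$ into a simplicial tower. This is a variant of a construction in~\cite{bs}.

\begin{theorem}\label{thm:tower}
The tower $(\nerve_\alpha)$ is an $(\infty,\eps)$-approximation of $S$. The number of its distinct $p$-simplices over all scales, and the number of its bars in degree $p$, are at most $n(32A/\sqrt\eps)^{\lambda p}$. Consequently, for finite $k$ and each field, some simplicial filtration of size $2^{O(\lambda k)}\,n\,\eps^{-\lambda k/2}$ is a $(k,\eps)$-approximation.
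\end{theorem}
\begin{proof}
The union $V_\alpha$ of the convex sets grows with $\alpha$. A measure on a cluster has variance at most $\eps\alpha^2$, so~\eqref{eq:var} gives $U_\alpha\subseteq V_\alpha\subseteq U_{(1+\eps)\alpha}$. By the functorial nerve theorem for closed convex covers~\cite{bkrr}, $(\nerve_\alpha)$ and $(V_\alpha)$ have isomorphic persistence modules. This proves the first claim.

Consider a $p$-simplex of $\nerve_\alpha$ with $p\ge1$. Let $c$ be a vertex of it for which $l_c:=\inf\{l:c\in N_l\}$ is largest. All vertices lie in $N_{l_c}$. Since $l(\alpha)\ge l_c$, they are within $4\alpha\le16\cdot2^{-l_c}/\sqrt\eps$ of $c$. Given $c$, there are thus at most $(32A/\sqrt\eps)^\lambda$ choices for each other vertex.

Once a simplex has appeared, the maps of the tower fix it until one of its vertices leaves the net, and then it never returns. So the persistence module of $p$-chains is generated by one element for each distinct $p$-simplex. The number of bars of a finitely generated persistence module is its least number of generators, and this does not grow when we pass to submodules or quotients. This bounds the number of bars, and Observation~\ref{obs:realize} gives the last claim.
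\end{proof}

Only a skeleton of the tower is ever needed.

\begin{theorem}\label{thm:vanish}
There is $k_0=2^{O(\lambda)}\kappa$ such that $H_p(\cech_\alpha)\to H_p(\cech_{(1+\eps)\alpha})$ is zero for all $p>k_0$ and all $\alpha$.
\end{theorem}
\begin{proof}
Use the notation of the proof of Lemma~\ref{lem:scale} with $k=\infty$ and $P=S$. By~\eqref{eq:resolve} and a union bound, for each $a\in N$ there is a matrix with $D=O(\lambda\kappa)$ rows that resolves all pieces of $X_a$. Take an open cover of $\R^D$ of multiplicity $D+1$ by sets of diameter at most $2$. Pull it back to $X$, with $s$ as the unit of length, and keep finitely many sets that meet $X_a$ and cover it. In each kept set $O$ choose $x_O\in O\cap X_a$. Then $O\subseteq\ball(x_O,Bs)$.

Each point is within $Bs$ of $2^{O(\lambda)}$ sets $X_a$. So all kept sets together form an open cover of $X$ whose nerve has dimension at most $k_0=2^{O(\lambda)}\kappa$. Let $\psi$ map $X$ to this nerve by a partition of unity, and let $\pi$ be linear on the nerve with $\pi(O)=x_O$. These maps have the properties listed in Lemma~\ref{lem:grid}. As before, the inclusion $\cech_\alpha\subseteq\cech_{(1+\eps)\alpha}$ factors through the nerve up to homotopy.
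\end{proof}

Above degree $k_0$, the empty diagram is therefore a $(1+\eps)$-approximation. The other degrees are captured by the $(k_0+1)$-skeleton of $(\nerve_\alpha)$, which for fixed $\lambda$ has $n\exp(O(\kappa\log(2/\eps)))$ simplices.

\section{Lower bounds}\label{sec:lower}

In this section all hidden constants, including those of homogeneous sets, are absolute unless stated otherwise. The coefficient field is arbitrary.

\paragraph{Point sets on spheres}
We first provide homogeneous building blocks and a way to combine them.

\begin{lemma}\label{lem:alphabet}
For every real $\lambda\ge2^{-9}$ and integer $Q\ge2$, the unit sphere of $\R^{\lceil4\lambda\rceil+1}$ contains a $\lambda$-homogeneous set of $Q$ points that is $(Q^{-1/\lambda}/9)$-separated.
\end{lemma}
\begin{proof}
Let $f:=\lceil4\lambda\rceil$ and $t:=2^{-f/\lambda}\in[2^{-516},1/16]$. By a volume argument, the unit ball of $\R^f$ contains a $\frac12$-separated set of $2^f$ \emph{digits}. Take $Q$ of the sums $\sum_{0\le l<L}t^lx_l$ with digits $x_l$, where $L:=\lceil(\log_2Q)/f\rceil$. Two sums that first differ at position $l$ have distance between $t^l/3$ and $3t^l$, and $t^{L-1}\ge Q^{-1/\lambda}$.

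In an $r$-separated subset of diameter at most $R$, a point is determined by its digits at the positions with $r/3\le t^l\le3R$. So the subset has at most $(9R/(tr))^\lambda$ points. Finally, the map $x\mapsto(x/3,\sqrt{1-\|x\|^2/9})$ multiplies distances between the sums by factors in $[1/3,1]$.
\end{proof}

\begin{observation}\label{obs:glue}
Let $\{\xi_i\}$ be $\rho$-separated and $\lambda$-homogeneous. Let $T_i$ be $\lambda$-homogeneous sets of diameter $O(\rho)$ such that $\|p-p'\|=\Theta(\|\xi_i-\xi_{i'}\|)$ for $p\in T_i$, $p'\in T_{i'}$ and $i\ne i'$. Then $\bigcup_iT_i$ is $\lambda$-homogeneous.
\end{observation}
\begin{proof}
Consider an $r$-separated subset of diameter at most $R$. The bound is clear if it meets only one $T_i$, or has at most one point in each. Otherwise $r=O(\rho)$ and $\rho=O(R)$. Then it meets $O(R/\rho)^\lambda$ of the sets, each in $O(\rho/r)^\lambda$ points.
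\end{proof}

Let $T$ lie on the sphere of radius $R$ around the origin, and put
\[
L_\tau:=\{\mu\in\Delta(T):\|\bar\mu\|^2\ge\tau\}.
\]
As $\Var\mu=R^2-\|\bar\mu\|^2$, the complex $\cech_{\sqrt{R^2-\tau}}(T)$ is the union of the faces contained in $L_\tau$. It is a deformation retract of $L_\tau$. Indeed, the complement of $L_\tau$ is open and convex, so it meets the interior of every other face, and we can push radially away from such interior points in order of decreasing dimension.

\begin{lemma}\label{lem:principle}
Let $T\subset\R^d$ as above be $\lambda$-homogeneous, with $\lambda\ge1$ and $0<\tau<R^2\le11$. Suppose that $H_p(L_\tau)\to H_p(L_{\tau-\gamma})$ has rank at least $b$, where $\gamma\ge300\eps$ and $p\le k$. Then for each $n\ge|T|$ there is a $\lambda$-homogeneous set of $n$ points in $\R^d$ all of whose $(k,\eps)$-approximations contain a complex with at least $bn/(2|T|)$ cells.
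\end{lemma}
\begin{proof}
For $\alpha^2:=R^2-\tau$ we have $(1+4\eps)^2\alpha^2\le\alpha^2+\gamma$. So $T$ has $b$ bars that contain $[\alpha,(1+4\eps)\alpha]$. Place $\lfloor n/|T|\rfloor$ translates of $T$ and one partial translate along a line with spacing $100$. Their union is $\lambda$-homogeneous by Observation~\ref{obs:glue}, and it has at least $bn/(2|T|)$ such bars. Since $1+4\eps>(1+\eps)^2$, the bars matched to them in any approximation are all alive at one scale.
\end{proof}

\paragraph{Bounded degree}
We begin by showing that Theorem~\ref{thm:tower} is sharp.

\begin{theorem}\label{thm:join}
Fix $\lambda\ge1$, a finite $k\ge1$, and $d\ge2+(k+1)(\lceil4\lambda\rceil+1)$. For small $\eps$ and all large $n$, there is a $\lambda$-homogeneous set of $n$ points in $\R^d$ whose $(k,\eps)$-approximations have size $\Omega(n\eps^{-\lambda k/2})$. The constant in this bound depends on $k$ and $\lambda$.
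\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of $Q$ points from Lemma~\ref{lem:alphabet}, and put $\theta:=Q^{-1/\lambda}/9$ and $\rho:=1/(k+1)$. Take copies $\Sigma_0,\dots,\Sigma_k$ of $\Sigma$ in orthogonal subspaces. Let $\xi_0,\dots,\xi_k$ be equally spaced on the unit circle in a further orthogonal plane. The union $T$ of the sets $T_i:=\xi_i+\rho\Sigma_i$ lies on a sphere, and it is $\lambda$-homogeneous by Observation~\ref{obs:glue}.

A measure with masses $\beta_i$ on one point of each $T_i$ has $\|\bar\mu\|^2\ge\rho^2\sum_i\beta_i^2\ge\rho^3=:\tau$. So $L_\tau$ contains the join of the discrete sets $T_i$, which has $(Q-1)^{k+1}$ independent $k$-cycles. Now add any vertex to a $k$-simplex of the join. Give mass $\rho$ to each $T_i$, split evenly in the set that has two vertices. This measure has $\|\bar\mu\|^2\le\tau-\rho^4\theta^2/4$. With $\gamma:=\rho^4\theta^2/8$, the $k$-simplices of the join are therefore maximal in the \v{C}ech complex belonging to $L_{\tau-\gamma}$, and the cycles stay independent there. Lemma~\ref{lem:principle} applies with $Q=\lfloor(c\rho^4/\eps)^{\lambda/2}\rfloor$ for a small absolute constant $c$.
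\end{proof}

These classes live for a time of order $\theta^2/\mathrm{poly}(k)$ only, because one can pass between two simplices of the join by exchanging one vertex at a time. For the optimal bound, we use a code to force a constant fraction of the vertices to be in conflict. We also need a frame that forces a measure to spread its mass evenly, so that these conflicts are felt.

\paragraph{The frame}
Let $\Delta_N\subset\R^N$ be the standard simplex. Call $\beta\in\Delta_N$ \emph{balanced} if $\|\beta-\one/N\|\le1/(100\sqrt N)$. In this case $\|\beta-\one/N\|_1\le1/100$, and at most $N/2500$ coordinates are below $1/(2N)$.

\begin{lemma}\label{lem:frame}
There is $c\in(0,1)$ such that for all large $N$ some subspace $V\subseteq\one^\perp\subset\R^N$, with orthogonal projection $\Pi$, has the following properties.
\begin{enumerate}
\item[(i)] $\Pi\Delta_N$ contains the ball of radius $c/\sqrt N$ around the origin of $V$.
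\item[(ii)] Every $\beta\in\Delta_N$ with $\|\Pi\beta\|\le c/\sqrt N$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(x):=\max\{0,-402-x\}$, and let $c_0>0$ be its mean under the standard Gaussian. Let $G$ be a Gaussian $N\times m$ matrix with $m=\lfloor\delta N\rfloor$ for a small constant $\delta$. The function $\varphi$ is $1$-Lipschitz and vanishes at $0$. So symmetrization and the contraction principle~\cite[Ch.~4 and~6]{lt} give
\[
\Ex\sup_{\|x\|=1}\Big|\sum_i\varphi((Gx)_i)-c_0N\Big|\le4\sqrt{Nm}.
\]
For small $\delta$, with probability at least $3/4$, we thus have $\sum_i\varphi((Gx)_i)\ge c_0N/2$ for all unit vectors $x$. With probability tending to $1$, we have $\|G\|\le2\sqrt N$. Also with probability tending to $1$, all vectors $y$ of the random subspace $\ker G^T$ satisfy $\|y\|\le C\|y\|_1/\sqrt N$ with $C=C(\delta)$; this is the theorem of Kashin, Garnaev and Gluskin~\cite{kashin,gg}. Fix a matrix with all three properties, and let $V:=\ker G^T\cap\one^\perp$.

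The support function of $\Pi\Delta_N$ at $y\in V$ is $\max_iy_i\ge\|y\|_1/(2N)\ge\|y\|/(2C\sqrt N)$. This gives~(i).

For~(ii), write $\beta=a\one+Gx+y$ with $y=\Pi\beta$. Summing the coordinates shows $a\le1/N+2\|x\|$. Suppose that $\|x\|\ge1/(400N)$. Then $a\le402\|x\|$, and $\beta_i\ge0$ implies $|y_i|\ge\|x\|\,\varphi((Gx)_i/\|x\|)$. So $\|y\|_1\ge c_0/800$. For small $c$, this contradicts $\|y\|_1\le\sqrt N\|y\|\le c$. Hence $\|x\|<1/(400N)$, and projecting onto $\one^\perp$ gives
\[
\|\beta-\one/N\|\le\|Gx\|+\|y\|\le\frac{1/200+c}{\sqrt N}\le\frac1{100\sqrt N}.\qedhere
\]
\end{proof}

\paragraph{The code}
We use a standard expander code~\cite{tanner,ss}. Let $D:=512$. For every large $N$ there is a $D$-regular graph on $\{1,\dots,N\}$ whose second eigenvalue is at most $D/8$~\cite{friedman}. Twice the number of edges inside a vertex set $W$ is then at most $D|W|(|W|/N+1/8)$.

Let $Q\ge D$ be a power of two, and order the edges at each vertex. Fix a Reed--Solomon code in $\mathbb{F}_Q^D$ of dimension $3D/4$; its minimum distance exceeds $D/4$. A \emph{view} at a vertex $i$ is a labeling of the edges at $i$ by a word of this code. A \emph{codeword} is a labeling $z$ of all edges whose restriction $z_i$ to each vertex is a view. Counting linear constraints shows that there are at least $Q^{ND/2-ND/4}\ge Q^N$ codewords.

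Choose any view $a_i$ at each vertex. Call an edge a \emph{conflict} if its two endpoints label it differently. For a codeword $z$, let $W:=\{i:a_i\ne z_i\}$. Each $i\in W$ differs from $z$ on more than $D/4$ edges, and those among them that leave $W$ are conflicts. Hence
\begin{equation}\label{eq:conflict}
\#\text{conflicts}\ \ge\ D|W|\Big(\frac18-\frac{|W|}N\Big).
\end{equation}
In particular, two distinct codewords have different views at $N/8$ or more vertices.

\paragraph{The point set}
Lemma~\ref{lem:alphabet} gives $\lambda$-homogeneous unit vectors $\xi_1,\dots,\xi_N$ that are $\rho$-separated, where $\rho:=N^{-1/\lambda}/9$. Let $f_1,\dots,f_b$ be an orthonormal basis of their span, so that $b\le\min\{N,6\lambda\}$. Using the same lemma, identify $\mathbb{F}_Q$ with a $(\lambda/D)$-homogeneous set $\Sigma$ of unit vectors that is $\theta$-separated, where $\theta:=Q^{-D/\lambda}/9$. With $c$, $V$ and $\Pi$ from Lemma~\ref{lem:frame}, put
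\[
r:=\frac{c\rho}{2\sqrt N},\qquad t^2:=\frac{r^2N}{16D},\qquad\gamma:=\frac{t^2\theta^2}{32N}=\Theta\big(N^{-1-2/\lambda}Q^{-2D/\lambda}\big).
\]
Note that $\gamma<r^2/4$. The \emph{anchors} of vertex $i$ are the vectors
\[
(\pm\xi_i\pm f_l,\ \rho\,\Pi e_i,\ \pm h,\ \pm r)\in\R^b\times V\times\R\times\R=\R^{p+1},
\]
for all $l$ and all choices of the four signs. Here $e_i$ is the $i$th unit vector, and $h\in[2,3]$ is chosen so that the first three components together have length $3$. We have $p=b+\dim V+1\le2N$.

For a view $a$ at $i$, let $\phi(a)$ be a vector with one block for each edge of the graph. The block of an edge at $i$ is its label in $\Sigma$, and all other blocks are zero. Our point set is
\[
T:=\{(y,\,t\phi(a)):\ y\text{ an anchor of }i,\ a\text{ a view at }i,\ 1\le i\le N\}.
\]
It has at most $16N^2Q^D$ points. They lie on a sphere of squared radius $9+r^2+t^2D\le11$ in a space of dimension $O(\lambda N)$.

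The set $T$ is $\lambda$-homogeneous. Indeed, $\Sigma^D$ is $\lambda$-homogeneous, as one sees by covering each factor separately. So the points over one anchor form a $\lambda$-homogeneous set of diameter at most $2t\sqrt D\le\rho$. For a fixed choice of $l$ and the signs, Observation~\ref{obs:glue} applies to the union over $i$. There are only $16b=2^{O(\lambda)}$ such choices.

\paragraph{One class for each codeword}
Let $I$ be the disjoint union of the sets of anchors of all vertices. Forgetting the view gives a map $\pi:\Delta(T)\to\Delta(I)$. For $\nu\in\Delta(I)$, let $\beta_i$ be the mass of the anchors of $i$, and define
\[
F(\nu):=\|\bar\nu\|^2+t^2\sum_{\text{edges }ii'}(\beta_i+\beta_{i'})^2.
\]
If $\|\bar\nu\|\le2r$, then $\|\Pi\beta\|\le c/\sqrt N$, so $\beta$ is balanced. The sum above is then at most $2D\|\beta\|^2\le4D/N$. Thus
\begin{equation}\label{eq:balanced}
\|\bar\nu\|\le2r\quad\Longrightarrow\quad\beta\text{ is balanced and }F(\nu)\le\|\bar\nu\|^2+r^2/4.
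\end{equation}
For $\tau>r^2/4$, the mean therefore maps $\{F\ge\tau\}$ into $\R^{p+1}\setminus\{0\}$. Call a $p$-cycle of $\{F\ge\tau\}$ \emph{essential} if its image is non-zero in $H_p(\R^{p+1}\setminus\{0\})$. Let $\tau^*$ be the supremum of the values $\tau$ that admit an essential cycle.

\begin{lemma}\label{lem:tau}
We have $r^2\le\tau^*\le5r^2/4$.
\end{lemma}
\begin{proof}
The convex hull of the anchors contains $\conv\{\pm f_l\}\times\rho\Pi\Delta_N\times[-2,2]\times[-r,r]$, and hence $\ball(0,r)$. Triangulate its boundary without new vertices, and lift the triangulation to $\Delta(I)$. This is an essential cycle in $\{F\ge r^2\}$.

A mean on the last coordinate axis has length at most $r$. So for $\tau>5r^2/4$, the image of $\{F\ge\tau\}$ misses this axis by~\eqref{eq:balanced}. It then lies in the complement of a closed ray from the origin, which is contractible.
\end{proof}

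For a codeword $z$, let $s_z:\Delta(I)\to\Delta(T)$ attach the view $z_i$ to every anchor of $i$. Then $\pi\circ s_z$ is the identity, and the mean of $s_z\nu$ has squared length $F(\nu)$. For $\mu\in\Delta(T)$, let $\omega_z(\mu)$ be the total mass of the points whose view differs from the view of $z$ at the same vertex.

\begin{lemma}\label{lem:barrier}
Every $\mu\in\Delta(T)$ satisfies $\|\bar\mu\|^2\le F(\pi\mu)$. If the masses $\beta$ of $\pi\mu$ are balanced and $\omega_z(\mu)=1/16$ for a codeword $z$, then $\|\bar\mu\|^2\le F(\pi\mu)-4\gamma$.
\end{lemma}
\begin{proof}
Draw independent views $a_i$ according to $\mu$ conditioned on vertex $i$, arbitrarily if $\beta_i=0$. The second component of $\bar\mu$ is $t\,\Ex\sum_i\beta_i\phi(a_i)$. Unit vectors $x,x'$ satisfy $\|\beta_ix+\beta_{i'}x'\|^2=(\beta_i+\beta_{i'})^2-\beta_i\beta_{i'}\|x-x'\|^2$. So Jensen's inequality gives
\[
\|\bar\mu\|^2\le F(\pi\mu)-t^2\theta^2\sum_{\text{edges }ii'}\beta_i\beta_{i'}\Pr[ii'\text{ is a conflict}].
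\]
This proves the first claim. For the second, let $m:=\Ex|W|$ with $W=\{i:a_i\ne z_i\}$. Balance gives $|m/N-1/16|\le1/100$, and independence gives $\Ex|W|^2\le m^2+m$. By~\eqref{eq:conflict}, for $N\ge400$ the expected number of conflicts is at least
\[
Dm\Big(\frac18-\frac{m+1}N\Big)\ge\frac{DN}{400}\ge N.
\]
At most $DN/2500\le N/2$ edges have an endpoint of mass below $1/(2N)$. So the subtracted term is at least $t^2\theta^2/(8N)=4\gamma$.
\end{proof}

\begin{lemma}\label{lem:rank}
The map $H_p(L_{\tau^*-\gamma})\to H_p(L_{\tau^*-2\gamma})$ has rank at least $Q^N$.
\end{lemma}
\begin{proof}
Let $\zeta$ be an essential cycle in $\{F\ge\tau^*-\gamma\}$. For each codeword $z$, the cycle $s_z\zeta$ lies in $L_{\tau^*-\gamma}$. We show that these cycles are independent in the homology of $X:=L_{\tau^*-2\gamma}$.

Put $M:=\{F\ge\tau^*-2\gamma\}$ and $M':=\{F>\tau^*+\gamma\}$. The class of $\zeta$ in $H_p(M,M')$ is non-zero. Otherwise $\zeta$ would be homologous in $M$ to a cycle of $M'$. That cycle would be essential, against the choice of $\tau^*$.

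Let $K:=\{\mu\in X:F(\pi\mu)\le\tau^*+\gamma\}$. On this compact set the masses are balanced, by Lemma~\ref{lem:tau} and~\eqref{eq:balanced}, and $F(\pi\mu)-\|\bar\mu\|^2\le3\gamma$. By Lemma~\ref{lem:barrier}, no $\omega_z$ takes the value $1/16$ on $K$. So the open subset $O_z:=\{\mu\in X:\omega_z(\mu)<1/16\}$ of $X$ meets $K$ in a compact set $K_z$. Excision now defines a linear map
\[
\chi_z:\ H_p(X)\to H_p(X,X\setminus K_z)\cong H_p(O_z,O_z\setminus K_z)\xrightarrow{\ \pi\ }H_p(M,M').
\]
The cycle $s_z\zeta$ lies in $O_z$, so $\chi_z(s_z\zeta)=[\zeta]\ne0$. Let $z'\ne z$. These codewords have different views at $N/8$ or more vertices, so every measure $s_{z'}\nu\in K$ has $\omega_z\ge1/8-1/100>1/16$. Hence $s_{z'}\zeta$ misses $K_z$, and $\chi_z(s_{z'}\zeta)=0$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are absolute constants $A_0$, $C$ and $\eps_0>0$ such that the following holds. Let $\lambda\ge1$, $d\ge\max\{4,\lambda\}$, $1\le k\le\infty$, $\eps\le\eps_0$ and $n\ge\eps^{-C\lambda}$. Then there is a set of $n$ points in $\R^d$, $\lambda$-homogeneous with constant $A_0$, such that each of its $(k,\eps)$-approximations contains a complex with at least
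\[
n\,(2\kappa/j)^{\lambda j/C}
\]
cells, where $\kappa$ and $j$ are as in~\eqref{eq:param}.
\end{theorem}
\begin{proof}
Let $c_1>0$ be a small constant, and suppose first that $j$ exceeds a constant $j_0$ that is large in terms of $c_1$. Use the set $T$ with $N:=\lfloor c_1j\rfloor$, and let $Q$ be the least power of two with $Q\ge D(2\kappa/j)^{\lambda/(2D)}$. Then $Q^{2D/\lambda}=O(\kappa/j)$. Since $\eps=\kappa^{-1-2/\lambda}$ and $N\le\kappa$,
\[
\gamma/\eps=\Omega\big((\kappa/N)\,Q^{-2D/\lambda}\big)=\Omega(1/c_1).
\]
For small $c_1$ we therefore have $\gamma\ge300\eps$. Also $p\le2N\le k$, and the dimension $O(\lambda N)$ is at most $d$. Moreover, $|T|\le16N^2Q^D\le\eps^{-O(\lambda)}$. By Lemmas~\ref{lem:rank} and~\ref{lem:principle}, the number of cells per point is at least
\[
\frac{Q^{N-D}}{32N^2}\ge Q^{N/2}=2^{\Omega(E)}.
\]

If $j\le j_0$, then $E=O(\lambda\log(1/\eps))$, so a bound of $n\eps^{-\Omega(\lambda)}$ suffices. Use the construction of Theorem~\ref{thm:join} with $k=1$ and a $(\lambda/32)$-homogeneous set $\Sigma$, but omit $\xi_0$ and $\xi_1$. The estimates for $\|\bar\mu\|^2$ are unchanged. The point set is a union of two $\lambda$-homogeneous sets, and it lies in dimension $2\lceil\lambda/8\rceil+2\le d$. With $Q=\lfloor(c/\eps)^{\lambda/64}\rfloor$ for a small constant $c$, Lemma~\ref{lem:principle} gives $(Q-1)^2/(4Q)=\eps^{-\Omega(\lambda)}$ cells per point.
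\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the logarithm of the optimal size per point up to a constant factor. Once the ambient dimension exceeds $\lambda\kappa$, or the degree exceeds $\kappa$, raising it further changes this logarithm by no more than a constant factor.

We have not found the constant in the exponent, except for fixed $k$ and $\lambda$ in high ambient dimension, and the constants in our lower bound are very poor. A natural guess for $k\le\kappa$ and large $d$ is $n\,2^{\pm O(\lambda k)}(\kappa/k)^{(1+\lambda/2)k}$, which agrees with Theorems~\ref{thm:tower} and~\ref{thm:join}. It is also open whether a filtration of optimal size can be computed in near-linear time. Finally, our hard instances are homogeneous but not smooth, and we ask how far the exponent $\lambda/(\lambda+2)$ drops for samples of a manifold of positive reach.

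\end{document}
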